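\documentclass[12pt,oneside,english]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\title[Follower sets and the subset construction]{The subset construction and a conjecture of French, Ormes and Pavlov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B10; Secondary 68Q45}


\begin{document}

\begin{abstract}
French, Ormes and Pavlov conjectured that a subshift is sofic if, for some $n$, its words of length $n$ have at most $n$ different follower sets. The paper shows that this fails for every $n \geq 4$, and that it fails also for mixing subshifts. It then shows what is true instead. A subshift with at most $\sqrt n$ such follower sets for some $n$ is sofic, while one with at most $\lceil 2\sqrt n\, \rceil$ need not be. For irreducible subshifts, and for arbitrary subshifts when the bound is assumed for infinitely many $n$, the conjecture is correct up to a logarithmic factor.
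\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how few follower sets a subshift can have without being sofic. Write $\F_X(n)$ for the collection of follower sets of the words of length $n$ in a subshift $X$. The numbers $\#\F_X(n)$ are bounded when $X$ is sofic. One would like a converse in the spirit of the theorem of Morse and Hedlund, \cite{MH}, by which a subshift is finite as soon as it has at most $n$ words of length $n$ for a single $n$. For extender sets, which are the two-sided analogues of follower sets, such a converse was found by Ormes and Pavlov in \cite{OP}: If the words of length $n$ have at most $n$ extender sets for some $n$, the subshift is sofic. This led French, Ormes and Pavlov to conjecture in \cite{FOP} that $X$ is sofic whenever $\#\F_X(n) \leq n$ for some $n$. They confirmed the conjecture for $n \leq 3$ and for a class of coded subshifts. They also showed that the conclusion holds under the stronger assumption that $\#\F_X(n) \leq \log_2(n+1)$. As far as we know these are the best results so far.

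Our first goal is to show that the conjecture is false. It fails for every $n\geq 4$, which is to say for all the values left open in \cite{FOP}, and it fails by a wide margin: For each $n$ there is a subshift which is not sofic and has $\#\F_X(n) \leq \lceil 2\sqrt n\,\rceil$. These examples are reducible, but we also give a mixing subshift which is not sofic and has $\#\F_X(n) \leq n$ for all $n \geq 6$.

The second goal is to replace the conjecture by theorems. We show that $X$ is sofic when $\#\F_X(n) \leq \sqrt n$ for some $n$. This is an exponential improvement of the criterion from \cite{FOP}, and by the examples it is optimal up to a factor $2$. We then show that the drop to $\sqrt n$ can only occur in a reducible subshift, and only for finitely many $n$. Specifically, $X$ is sofic if
$$
\#\F_X(n) \leq \frac{n}{2\log_2(4n)}
$$
for infinitely many $n$, and when $X$ is irreducible one $n$ is enough. We do not know if the factor $2$ in the first result, or the logarithm in the second, can be removed.

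The method resembles the way the subset construction is used in Thomsen's paper \cite{Th}. There the future cover of a sofic subshift is obtained by merging vertices in a part of the subset construction. The analysis rests on the fact that, for a right-resolving presentation, the size of the subsets cannot increase along a path. A path therefore falls into boundedly many homogeneous stretches, and the non-synchronizing points can be recognized from the sizes. In the present problem no finite presentation is given, since its existence is what must be proved. We let the elements of $\F_X(n)$ play the part of the vertices and show that enough of the monotonicity survives. One long homogeneous stretch gives the square root criterion. For irreducible subshifts we introduce a substitute for the size of a subset and reduce it by repeated halving, following a scheme which Shitov used for matrix algebras in \cite{S}.

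\section{Terminology and notation}

Let $A$ be a finite alphabet. The length of a word $v$ over $A$ is denoted by $|v|$ and the empty word by $\epsilon$. Subwords are always made of consecutive letters, and $v_{[i,j]}$ is the subword $v_iv_{i+1}\cdots v_j$, which is empty when $j<i$. We write $\mathbb W(X)$ for the set of words, including $\epsilon$, that occur in a non-empty subshift $X \subseteq A^{\mathbb Z}$.

It will be necessary to work with slightly more general sets of words. By a \emph{language} we mean a non-empty set $\W$ of words over $A$ such that
\begin{itemize}
\item every subword of an element of $\W$ is in $\W$, and
\item for every $v \in \W$ there is a letter $a \in A$ with $av \in \W$.
\end{itemize}
The \emph{follower set} of a word $v$ is
$$
F(v) := \left\{ r : \ vr \in \W \right\}.
$$
It is non-empty if and only if $v \in \W$. We set
$$
\F(n) := \left\{ F(v) : \ v \in \W, \ |v| = n \right\}.
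$$
When $\W = \mathbb W(X)$ we denote this collection by $\F_X(n)$. By compactness it makes no difference for $\#\F_X(n)$ whether follower sets are taken to consist of finite words or of right-infinite sequences. For a set $D$ of words and a word $u$, put $D/u := \{ r : \ ur \in D\}$. The two relations
\begin{equation}\label{basic}
F(uv) \subseteq F(v), \qquad F(vu) = F(v)/u
\end{equation}
will be used constantly.

A subshift is sofic if and only if it has only finitely many follower sets, cf. Theorem 3.2.10 in \cite{LM}. It is \emph{irreducible} when for all $u,v \in \mathbb W(X)$ there is a word $z$ with $uzv \in \mathbb W(X)$. Other standard notions are used as in \cite{LM}.

\section{The subset construction and follower sets}

\subsection{With a presentation}\label{with}

Let $G$ be a directed graph with a finite or countable vertex set $V_G$ and without sinks or sources, and let its edges be labeled by $A$. The labels of the finite paths in $G$ are then the words of a subshift. For $D \subseteq V_G$ let $f_G(D)$ be the set of labels of the finite paths that start in $D$. For $a \in A$ let $[D,a]$ be the set of terminal vertices of the edges labeled $a$ that start in $D$. The arrows $D \overset{a}{\to} [D,a]$ make up the subset construction. Since
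$$
F(\epsilon) = f_G(V_G) \quad \text{and} \quad f_G([D,a]) = f_G(D)/a ,
$$
the follower set of a word is found by reading the word in the subset construction, starting from $V_G$. At any stage we may replace $D$ by a set $D'$ with $f_G(D') = f_G(D)$. This is the merging which is used in Section 3 of \cite{Th}.

\subsection{Without a presentation}

Let $\W$ be a language, and let $n,k \geq 1$ be such that $\#\F(n) \leq k$. We denote by $\U(n)$ the collection of all unions of elements from $\F(n)$, including the empty union. An element $U \in \U(n)$ is the union of the elements of
$$
D(U) := \left\{ E \in \F(n) : \ E \subseteq U \right\},
$$
so we can treat $U$ as a subset of the `vertex set' $\F(n)$. The first part of the next lemma is the observation behind the logarithmic criterion in \cite{FOP}.

\begin{lemma}\label{chain}
\begin{itemize}
\item[(1)] $F(v) \in \U(n)$ when $|v| \leq n$. In particular, $\F(m) \subseteq \U(n)$ for $m \leq n$.
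\item[(2)] A strictly decreasing sequence of non-empty sets from $\U(n)$ has at most $k$ terms.
\end{itemize}
\end{lemma}
\begin{proof} Words in $\W$ can be extended to the left, so $F(v)$ is the union of the sets $F(pv)$ with $|pv| = n$. This gives (1). Along a sequence as in (2) the number $\# D(U)$ is strictly decreasing, and it lies between $1$ and $k$.
\end{proof}

If $X$ is not sofic, some follower set must escape from $\U(n)$. We need to know that the escape persists when the word is extended to the left.

\begin{lemma}\label{escape} Let $X$ be a subshift which is not sofic, and let $n \geq 1$. There are words $w$ and $r$ with $wr \in \mathbb W(X)$ such that
$$
F(pw) \notin \U(n)
$$
for every word $p$ with $pwr \in \mathbb W(X)$.
\end{lemma}
\begin{proof} The collection $\U(n)$ is finite and $X$ has infinitely many follower sets. Hence there is a word $w$ with $F(w) \notin \U(n)$. Then $F(w)$ is not the union of the elements of $\F_X(n)$ which it contains, and we choose $r \in F(w)$ outside that union. No element of $\U(n)$ can both contain $r$ and be contained in $F(w)$. When $pwr \in \mathbb W(X)$, the set $F(pw)$ has both properties.
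\end{proof}

\subsection{Stable words}

We keep the assumption that $\#\F(n) \leq k$. A word $s \in \W$ will be called \emph{stable} when there is a non-empty word $y$ such that
$$
F(y^js) = F(s), \qquad j = 0,1,2, \ldots .
$$

\begin{lemma}\label{ball} Let $s$ be a stable word with $|s| + k \leq n$. Then $F(sz) \in \F(n)$ for all $z \in F(s)$.
\end{lemma}
\begin{proof} By \eqref{basic} every suffix of $y^js$ of length at least $|s|$ has follower set $F(s)$. Thus $F(s)$ is the follower set of a word of any prescribed length $\geq |s|$. It follows that
$$
B_j := \left\{ F(sz) : \ z \in F(s), \ |z| \leq j \right\}
$$
is contained in $\F(n)$ when $j \leq k$. Since $B_0 \subseteq B_1 \subseteq \cdots \subseteq B_k$ and $1 \leq \# B_j \leq k$, there is a $j<k$ with $B_j = B_{j+1}$. Now $B_{i+1}$ consists of $B_i$ together with the non-empty sets $E/a$, where $E \in B_i$ and $a \in A$. Hence $B_i = B_j$ for all $i \geq j$.
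\end{proof}

\begin{corollary}\label{present} Let $X$ be an irreducible subshift with $\#\F_X(n) \leq k$. If $X$ has a stable word $s$ with $|s|+k \leq n$, then $X$ is sofic and has a right-resolving presentation with at most $k$ vertices.
\end{corollary}
\begin{proof} Take as vertices the sets $F(sz)$, $z \in F(s)$, with an edge $E \overset{a}{\to} E/a$ whenever $E/a \neq \emptyset$. There are at most $k$ vertices by Lemma \ref{ball}. A word $u$ is the label of a path if and only if $szu \in \mathbb W(X)$ for some $z$. By irreducibility this happens if and only if $u \in \mathbb W(X)$. By compactness the labels of the bi-infinite paths are then the elements of $X$.
\end{proof}

\begin{lemma}\label{periodic} Let $y$ be a non-empty word such that $y^j \in \W$ for all $j$. If $k|y| \leq n$, the word $y^{k-1}$ is stable.
\end{lemma}
\begin{proof} The $k+1$ sets $F(\epsilon) \supseteq F(y) \supseteq \cdots \supseteq F(y^k)$ are non-empty and lie in $\U(n)$. By Lemma \ref{chain} there is a $j<k$ with $F(y^{j}) = F(y^{j+1})$. Since $F(y^{i+1}) = F(y^i)/y$, the sequence $F(y^i)$ is constant from $i=j$ on.
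\end{proof}

\section{Counterexamples to the conjecture}

Throughout this section $t = t_1t_2t_3 \cdots$ is a fixed sequence of letters from $\{a,b\}$ which is not eventually periodic.

\subsection{Reducible subshifts}

\begin{thm}\label{counter} Let $p,q \geq 1$. There is a subshift $X \subseteq \{0,1,a,b\}^{\mathbb Z}$ which is not sofic and satisfies
$$
\#\F_X(n) \leq p + q + \max\{0, \, n-pq\}
$$
for all $n \geq 1$.
\end{thm}
\begin{proof} Set $u := 10^{p-1}$. Let $X$ be the union of the following three sets:
\begin{itemize}
\item the set $Z$ of elements in $\{0,1,a,b\}^{\mathbb Z}$ with fewer than $q$ occurrences of $1$,
\item the orbit of the periodic point $u^\infty = \cdots uuu \cdots$, and
\item the orbit of the point $x = \cdots uuu\,t_1t_2t_3 \cdots$.
\end{itemize}
A limit point of the orbit of $x$ lies in one of the two orbits or in $\{a,b\}^{\mathbb Z} \subseteq Z$. Hence $X$ is a subshift. We divide the words $v \in \mathbb W(X)$ of length $n$ into three classes.

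(i) $v$ occurs in $u^\infty$. There are at most $p$ such words, and hence they have at most $p$ follower sets.

(ii) $v$ does not occur in $u^\infty$, and the number $i$ of $1$'s in $v$ is less than $q$. The words that can follow $v$ in $Z$ are the words with fewer than $q-i$ occurrences of $1$. An occurrence of $v$ in $x$ must end inside $t$. What follows it contains no $1$, so it can follow $v$ in $Z$ as well. Thus $F(v)$ depends only on $i$, and this class has at most $q$ follower sets.

(iii) $v$ does not occur in $u^\infty$ and contains at least $q$ occurrences of $1$. Then $v$ occurs only in the orbit of $x$, and it ends with $u^qt_1\cdots t_j$ for some $j$ with $1 \leq j \leq n-pq$. The follower set of $v$ is the set of prefixes of $t_{j+1}t_{j+2}\cdots$. This class has at most $\max\{0,n-pq\}$ follower sets.

This proves the estimate. Since $t$ is not eventually periodic, the follower sets of the words $u^qt_1\cdots t_j$, $j \geq 1$, are all different. Hence $X$ is not sofic.
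\end{proof}

\begin{corollary}\label{false}
\begin{itemize}
\item[(1)] There is a subshift $X$ which is not sofic and has $\#\F_X(n) \leq n$ for all $n \geq 4$.
\item[(2)] For every $n$ there is a subshift $X$ which is not sofic and has $\#\F_X(m) \leq \lceil 2\sqrt n\,\rceil$ for all $m \leq n$.
\end{itemize}
\end{corollary}
\begin{proof} For (1) take $p=q=2$. For (2) set $l := \lceil 2 \sqrt n\, \rceil$, and take $p = \lfloor l/2\rfloor$ and $q = \lceil l/2 \rceil$. Then $p+q = l$ and $pq = \lfloor l^2/4 \rfloor \geq n$.
\end{proof}

\subsection{A mixing subshift}

The examples above depend on a part of the subshift from which there is no way back. The conjecture cannot be saved by excluding this.

\begin{thm}\label{mixing} There is a mixing subshift $X \subseteq \{a,b,c,d\}^{\mathbb Z}$ which is not sofic and has $\#\F_X(n) \leq n$ for all $n \geq 6$.
\end{thm}
\begin{proof} Let $G$ be the labeled graph with vertices $0,1,2,3,4,e_1,e_2,e_3, \ldots$ and the following edges.
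$$
\begin{array}{lll}
0 \overset{a}{\to} 0, \qquad & 0 \overset{b}{\to} 0, \qquad & 0 \overset{c}{\to} 1, \\[3pt]
1 \overset{a}{\to} 2, & 1 \overset{b}{\to} 0, & 1 \overset{d}{\to} 0, \\[3pt]
2 \overset{a}{\to} 0, & 2 \overset{b}{\to} 3, & 2 \overset{c}{\to} 1, \\[3pt]
3 \overset{c}{\to} 4, & & \\[3pt]
4 \overset{c}{\to} 2, & 4 \overset{d}{\to} e_1, & \\[3pt]
e_j \overset{t_j}{\to} e_{j+1}, \qquad & e_j \overset{c}{\to} 1, & j \geq 1.
\end{array}
$$
Let $X$ be the subshift whose words are the labels of the finite paths in $G$. The graph is strongly connected and has a loop at $0$, so $X$ is mixing.

We find the follower sets as described in Section \ref{with}. A path from $e_j$ reads letters from $\{a,b\}$ until it possibly reads $c$ and arrives at $1$. The same can be done from $0$. Hence $f_G(\{e_j\}) \subseteq f_G(\{0\})$, and we may delete all the $e_j$'s from any set of vertices which contains $0$. With this convention the subset construction begins as follows. The entry in row $D$ and column $\ell$ is $[D,\ell]$.
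$$
\begin{array}{c|cccc}
 & a & b & c & d \\ \hline
V_G & \{0,2\} & \{0,3\} & \{1,2,4\} & \{0\} \\
\{1,2,4\} & \{0,2\} & \{0,3\} & \{1,2\} & \{0\} \\
\{1,2\} & \{0,2\} & \{0,3\} & \{1\} & \{0\} \\
\{0,2\} & \{0\} & \{0,3\} & \{1\} & \emptyset \\
\{0,3\} & \{0\} & \{0\} & \{1,4\} & \emptyset \\
\{1,4\} & \{2\} & \{0\} & \{2\} & \{0\}
\end{array}
$$
Every entry with more than one element is the name of a later row. Since $G$ is right-resolving, a singleton leads only to singletons or to $\emptyset$. Hence every word in $\mathbb W(X)$ of length at least $6$ leads from $V_G$ to a singleton.

Define the height of the vertices by $h(i) = i$ for $0\leq i \leq 4$ and $h(e_j) = 4+j$. We claim that $h(x) \leq m-1$ when a word of length $m$ leads from $V_G$ to the singleton $\{x\}$. No edge of $G$ raises the height by more than $1$, so it suffices to check this the first time a singleton is reached. By the table that singleton is $\{0\}$, $\{1\}$ or $\{2\}$. It takes at least one letter to reach $\{0\}$ and at least two to reach $\{1\}$. The set $\{2\}$ arises only from $\{1,4\}$, which is not in the first row, so it takes at least three. This proves the claim. There are exactly $n$ vertices of height at most $n-1$, and hence $\#\F_X(n) \leq n$ when $n \geq 6$.

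The word $dcabcd\,t_1\cdots t_{j-1}$ leads to $\{e_j\}$. The words over $\{a,b\}$ in its follower set are the prefixes of $t_jt_{j+1}\cdots$. These follower sets are different for different $j$, so $X$ is not sofic.
\end{proof}

\section{The square root criterion}

\begin{thm}\label{sqrt} Let $X$ be a subshift. If $\#\F_X(n) \leq \sqrt n$ for some $n \geq 1$, then $X$ is sofic.
\end{thm}
\begin{proof} Assume that $X$ is not sofic, let $n \geq 1$ and set $k := \#\F_X(n)$. We show that $k^2 \geq n+1$.

Let $w$ and $r$ be the words from Lemma \ref{escape}, and choose a word $x$ of length $n$ with $xwr \in \mathbb W(X)$. For $0 \leq l \leq n$ let $x^{(l)}$ be the suffix of $x$ of length $l$. The $n+1$ sets
$$
F(x^{(0)}) \supseteq F(x^{(1)}) \supseteq \cdots \supseteq F(x^{(n)})
$$
are non-empty, and by Lemma \ref{chain} at most $k$ of them are different. There is therefore an interval $I \subseteq \{0,1,\ldots,n\}$ with
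\begin{equation}\label{long}
\# I \geq \frac{n+1}{k}
\end{equation}
and a set $S$ such that $F(x^{(l)}) = S$ for all $l \in I$. This interval is the homogeneous stretch mentioned in the introduction.

For $l \in I$ we have $S/w = F(x^{(l)}w)$, which is not in $\U(n)$ by the choice of $w$ and $r$. Let $z$ be a shortest word with $S/z \notin \U(n)$, and set
$$
S_j := S/z_{[1,j]}, \qquad 0 \leq j \leq |z|.
$$
These sets are non-empty because $S/z$ is. They are also pairwise different. Indeed, if $S_i = S_j$ with $i<j$, deleting $z_{[i+1,j]}$ from $z$ would give a shorter word $z'$ with $S/z' = S/z$.

Let $l \in I$. Since $F(x^{(l)}z) = S/z \notin \U(n)$, it follows from Lemma \ref{chain} that $l + |z| > n$. Hence $S_{n-l}$ is defined, and
$$
S_{n-l} = F\left(x^{(l)}z_{[1,n-l]}\right) \in \F_X(n).
$$
As $l$ runs through $I$ we get $\# I$ different elements of $\F_X(n)$. Thus $k \geq \# I$, and \eqref{long} gives $k^2 \geq n+1$.
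\end{proof}

In combination with Corollary \ref{false} this determines the order of the threshold.

\begin{corollary}\label{threshold} Let $\varphi(n)$ be the least value of $\#\F_X(n)$ among all subshifts $X$ that are not sofic. Then
$$
\sqrt{n} < \varphi(n) \leq \lceil 2\sqrt n\, \rceil
$$
for all $n \geq 1$.
\end{corollary}

\begin{rem} The conjecture in \cite{FOP} asserts that $\varphi(n) \geq n+1$. For $n = 1,2,3$ we have $\lceil 2 \sqrt n\,\rceil = n+1$, so by the results of \cite{FOP} the upper bound in Corollary \ref{threshold} is attained for these $n$. We do not know if it is attained for all $n$.
\end{rem}

\section{Irreducible subshifts}

\subsection{The statement}

\begin{thm}\label{irreducible} Let $X$ be an irreducible subshift, and let $n,k \geq 1$ be such that
$$
\#\F_X(n) \leq k \quad \text{and} \quad n \geq 2k\log_2(4k).
$$
Then $X$ is sofic and has a right-resolving presentation with at most $k$ vertices.
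\end{thm}

In view of Corollary \ref{present} the task is to find a short stable word. We shall need such a word also in the last section, and therefore work with a general language $\W$. Say that $v \in \W$ \emph{returns} when $vzv \in \W$ for some, possibly empty, word $z$.

\begin{prop}\label{short} Let $\W$ be a language with $\#\F(n) \leq k$, where $n \geq 2k\log_2(4k)$. Assume that every word in $\W$ of length at most $n$ returns. Then $\W$ contains a stable word of length at most $k\log_2(4k)$.
\end{prop}

The proof requires some preparation. Until it is completed, $\W$, $n$ and $k$ are as in Proposition \ref{short}.

\subsection{The rank of a word}

For a finite right-resolving presentation, one measures how far a word is from being synchronizing by the size of the subset it leads to. The following notion replaces that size. Let $v \in \W$ with $|v| \leq n$. A \emph{ladder} for $v$ is a sequence $(p_1,r_1), \ldots, (p_m,r_m)$ of pairs of words such that
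\begin{itemize}
\item[a)] $|p_iv| \leq n$ and $p_ivr_i \in \W$ for all $i$, and
\item[b)] $p_jvr_i \notin \W$ when $j > i$.
\end{itemize}
The \emph{rank} $\rk(v)$ is the largest number of pairs in a ladder for $v$. Ladders are a triangular version of the fooling sets that are used to bound the size of non-deterministic automata, cf. \cite{B}.

\begin{lemma}\label{rank} Let $v \in \W$ with $|v| \leq n$.
\begin{itemize}
\item[(1)] $1 \leq \rk(v) \leq k$.
\item[(2)] If $F(p_1v) \supsetneq F(p_2v) \supsetneq \cdots \supsetneq F(p_mv) \neq \emptyset$ and $|p_iv| \leq n$ for all $i$, then $m \leq \rk(v)$.
\end{itemize}
\end{lemma}
\begin{proof} (1): The pair $(\epsilon,\epsilon)$ is a ladder. Given a ladder with $m$ pairs, set
$$
U_i := \bigcup_{j \geq i} F(p_jv) \in \U(n).
$$
Then $r_i \in U_i$ for all $i$, and $r_i \notin U_{i+1}$ for $i<m$. Hence $m \leq k$ by Lemma \ref{chain}.

(2): Choose $r_i \in F(p_iv)\setminus F(p_{i+1}v)$ for $i<m$, and set $r_m := \epsilon$. The pairs $(p_i,r_i)$ form a ladder.
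\end{proof}

\begin{lemma}\label{split} Let $w \in \W$ with $|w| \leq n$. Assume that
$$
w = x_1vy_1 = x_2vy_2 = \cdots = x_mvy_m,
$$
and that $x_{j'}vy_j \notin \W$ when $j' > j$. Then $m \rk(w) \leq \rk(v)$.
\end{lemma}
\begin{proof} Let $(p_i,r_i)$, $1 \leq i \leq \rk(w)$, be a ladder for $w$. Consider the pairs $(p_ix_j,\,y_jr_i)$, ordered lexicographically by $(j,i)$. They satisfy a) for $v$ because $p_ix_jvy_jr_i = p_iwr_i$. Suppose that $(j',i')$ comes after $(j,i)$. If $j'>j$, the word $p_{i'}x_{j'}vy_jr_i$ contains $x_{j'}vy_j$. If $j'=j$ it is equal to $p_{i'}wr_i$ with $i'>i$. In neither case is it in $\W$. Hence the pairs form a ladder for $v$.
\end{proof}

\begin{lemma}\label{return} Let $v \in \W$ with $2|v|+k \leq n$, and let $z$ be a shortest word such that $vzv \in \W$. Then $|z| < k$ and
$$
(|z|+1)\rk(vzv) \leq k .
$$
\end{lemma}
\begin{proof} For $0 \leq j \leq |z|$ set $x_j := vz_{[1,j]}$ and $y_j := z_{[j+1,|z|]}v$. Then $x_jy_j = vzv$, and by the minimality of $z$,
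\begin{equation}\label{nocut}
x_{j'}y_j \notin \W \quad \text{when } j'<j .
\end{equation}
If $|z| \geq k$, the pairs $(x_k,y_k), (x_{k-1},y_{k-1}), \ldots, (x_0,y_0)$ would form a ladder for $\epsilon$ with $k+1$ pairs, contradicting Lemma \ref{rank}. Hence $|z|<k$ and $|vzv| \leq n$. By \eqref{nocut} we can now apply Lemma \ref{split} to the factorizations $vzv = x_j\,\epsilon\,y_j$, taken in the order of decreasing $j$. This gives $(|z|+1)\rk(vzv) \leq \rk(\epsilon) \leq k$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{irreducible}}

The next lemma halves the rank at the cost of adding $k$ to the product of length and rank. The idea of keeping track of this product is taken from \cite{S}, where it is applied to the ranks of square-zero matrices.

\begin{lemma}\label{halve} Let $v \in \W$ be a non-empty word with $|v| \leq n$, and assume that
$$
\lambda := |v|\rk(v) + k \leq \frac n2 .
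$$
There is a non-empty word $w \in \W$ with $|w| \leq \lambda$ such that either
\begin{itemize}
\item[(1)] $w$ is stable, or
\item[(2)] $\rk(w) \leq \frac12 \rk(v)$ and $|w|\rk(w) \leq \lambda$.
\end{itemize}
\end{lemma}
\begin{proof} Since $v$ returns and $2|v|+k \leq 2\lambda \leq n$, Lemma \ref{return} applies. Let $z$ be the word from that lemma and set
$$
w_j := (vz)^jv = v(zv)^j, \qquad j \geq 0 .
$$
Then $w_0 = v$ and $w_1 \in \W$, and
\begin{equation}\label{gap}
|z| \rk(w_1) \leq k .
\end{equation}
By \eqref{basic},
\begin{equation}\label{orbit}
F(w_{j+1}) = F(w_j)/zv \subseteq F(w_j).
\end{equation}

Suppose that $F(w_0) \supsetneq F(w_1) \supsetneq \cdots \supsetneq F(w_j) \neq \emptyset$ and that $|w_j| \leq n$. We apply (2) of Lemma \ref{rank} to $v$, which is a suffix of $w_0, \ldots, w_j$, and to $w_1$, which is a suffix of $w_1, \ldots, w_j$. This gives $j+1 \leq \rk(v)$ and $j \leq \rk(w_1)$. By \eqref{gap},
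$$
|w_j| = (j+1)|v| + j|z| \leq \lambda ,
$$
and hence $|w_{j+1}| \leq \lambda + |v| + |z| \leq 2\lambda \leq n$. By induction the argument applies for as long as the sets $F(w_j)$ are non-empty and strictly decreasing. This cannot go on forever, since $j+1 \leq \rk(v)$. There is therefore an $m \geq 0$ with $w_m \in \W$ and $|w_m| \leq \lambda$ such that $F(w_{m+1})$ is either equal to $F(w_m)$ or empty. Set $w := w_m$.

In the first case \eqref{orbit} shows that $F((vz)^jw) = F(w_{m+j}) = F(w)$ for all $j$. Thus $w$ is stable.

In the second case $m \geq 1$, and $w_j \notin \W$ for all $j>m$. Lemma \ref{split} therefore applies to the $m+1$ factorizations
$$
w = (vz)^i\,v\,(zv)^{m-i}, \qquad 0 \leq i \leq m,
$$
and also to the $m$ factorizations
$$
w = (vz)^i\,w_1\,(zv)^{m-1-i}, \qquad 0 \leq i \leq m-1 .
$$
We get $(m+1)\rk(w) \leq \rk(v)$ and $m\rk(w) \leq \rk(w_1)$. The first inequality shows that $\rk(w) \leq \frac12\rk(v)$. Together with \eqref{gap} the two inequalities give
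$$
|w|\rk(w) = (m+1)|v|\rk(w) + m|z|\rk(w) \leq |v|\rk(v) + |z|\rk(w_1) \leq \lambda. \qedhere
$$
\end{proof}

\emph{Proof of Proposition \ref{short}:} Let $v_0 \in \W$ be a letter. By Lemma \ref{rank} the inequalities
\begin{equation}\label{induct}
\rk(v_i) \leq 2^{-i}k, \qquad |v_i|\rk(v_i) \leq (i+1)k
\end{equation}
hold for $i=0$. Assume that $v_i \in \W$ is a non-empty word of length at most $n$ which satisfies \eqref{induct}. Since $\rk(v_i) \geq 1$ we have $i \leq \log_2 k$, and hence
$$
|v_i|\rk(v_i) + k \leq (i+2)k \leq k\log_2(4k) \leq \frac n2 .
$$
Lemma \ref{halve} now gives either a stable word of length at most $k\log_2(4k)$, or a word $v_{i+1}$ which satisfies \eqref{induct} with $i+1$ in place of $i$. The second alternative cannot occur when $i+1 > \log_2 k$, so the process ends with a stable word. \qed

\medskip

\emph{Proof of Theorem \ref{irreducible}:} Every word in $\mathbb W(X)$ returns because $X$ is irreducible. By Proposition \ref{short} there is a stable word $s$ with $|s| \leq k\log_2(4k) \leq n/2$. Since also $k \leq n/2$, Corollary \ref{present} applies. \qed

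\begin{rem}\label{linear} When a periodic point is available the logarithm is not needed. Let $X$ be an irreducible subshift which is not sofic and has a point of period $p$. If $n \geq (p+1)\,\#\F_X(n)$ for some $n$, Lemma \ref{periodic} and Corollary \ref{present} would show that $X$ is sofic. Hence $\#\F_X(n) > n/(p+1)$ for all $n$.
\end{rem}

\section{The growth of the number of follower sets}

The subshifts in Theorem \ref{counter} have few follower sets up to the length $pq$, but after that the bound grows linearly. We finish by showing that something close to this is unavoidable, also without irreducibility.

\begin{thm}\label{growth} Let $X$ be a subshift which is not sofic. Then
\begin{equation}\label{bound}
\#\F_X(n) > \frac{n}{2\log_2(4n)}
\end{equation}
for all sufficiently large $n$. If $X$ is irreducible, or if $X$ has no periodic points, \eqref{bound} holds for all $n \geq 1$.
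\end{thm}

For the proof we first remove the assumption about returns from Proposition \ref{short}, at the price of a weaker conclusion.

\begin{lemma}\label{powers} Let $\W$ be a language with $\#\F(n) \leq k$, where $n \geq 2k\log_2(4k)$. There is a non-empty word $y$ such that $y^j \in \W$ for all $j$.
\end{lemma}
\begin{proof} For $u \in \W$ set
$$
\W_u := \left\{ v : \ vzu \in \W \ \text{for some word } z \right\}.
$$
This is a language contained in $\W$. The follower set of $v$ in $\W_u$ consists of the words $r$ such that $rzu \in F(v)$ for some $z$. It is thus determined by the follower set $F(v)$ in $\W$. Hence the words of length $n$ in $\W_u$ have at most $k$ follower sets.

Choose $u$ such that $\W_u$ has as few words of length at most $n$ as possible. Let $v \in \W_u$ with $|v| \leq n$, and choose $z$ such that $u' := vzu \in \W$. Then $\W_{u'} \subseteq \W_u$, so by the choice of $u$ the two languages have the same words of length at most $n$. In particular $v \in \W_{u'}$. Thus $vz'vzu \in \W$ for some $z'$, which shows that $vz'v \in \W_u$. We conclude that $v$ returns in $\W_u$.

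By Proposition \ref{short} the language $\W_u$ has a stable word $s$. There is then a non-empty word $y$ with $y^js \in \W_u$ for all $j$, and hence $y^j \in \W$ for all $j$.
\end{proof}

\emph{Proof of Theorem \ref{growth}:} If \eqref{bound} fails for $n$, the number $k := \#\F_X(n)$ satisfies $k \leq n$, and therefore
\begin{equation}\label{fails}
n \geq 2k\log_2(4n) \geq 2k\log_2(4k).
\end{equation}
By Theorem \ref{irreducible} this is impossible when $X$ is irreducible. By Lemma \ref{powers} it is impossible when $X$ has no periodic points.

For the general case, let $w_N$ and $r_N$ be the words given by Lemma \ref{escape} for the length $N$, and set
$$
\W := \left\{ v : \ \text{for infinitely many } N \text{ there is a } z \text{ with } vzw_Nr_N \in \mathbb W(X) \right\}.
$$
This set contains $\epsilon$ and all subwords of its elements. Since the alphabet is finite, each of its elements can be extended to the left within $\W$. Thus $\W$ is a language. The follower set in $\W$ of a word is determined by its follower set in $X$. Hence, for every $n$, the words of length $n$ in $\W$ have at most $\#\F_X(n)$ follower sets.

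Assume for a contradiction that \eqref{bound} fails for infinitely many $n$. Using one of them, we get from \eqref{fails} and Lemma \ref{powers} a non-empty word $y$ with $y^j \in \W$ for all $j$. Now choose $n$ such that \eqref{bound} fails and $2\log_2(4n) \geq |y|+1$, and set $k := \#\F_X(n)$. Then $n \geq k(|y|+1)$ by \eqref{fails}. We apply Lemma \ref{periodic} and Lemma \ref{ball} to the language $\mathbb W(X)$. They show that $s := y^{k-1}$ is stable, and that
\begin{equation}\label{last}
F(su) \in \F_X(n) \quad \text{whenever } su \in \mathbb W(X).
\end{equation}
Since $s \in \W$ there are an $N \geq n$ and a word $z$ with $szw_Nr_N \in \mathbb W(X)$. By Lemma \ref{escape} the set $F(szw_N)$ is not in $\U(N)$. But $\F_X(n) \subseteq \U(N)$ by Lemma \ref{chain}, so this contradicts \eqref{last}. \qed

\medskip

Since a sofic subshift has only finitely many follower sets, we obtain the following dichotomy.

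\begin{corollary} Let $X$ be a subshift. Either $X$ is sofic and the sequence $\#\F_X(n)$ is bounded, or
$$
\liminf_{n \to \infty} \ \frac{\log_2 n}{n}\,\#\F_X(n) \ \geq \ \frac12 .
$$
\end{corollary}

\begin{thebibliography}{FOP}

\bibitem[B]{B} J.-C. Birget, \emph{Intersection and union of regular languages and state complexity}, Inform. Process. Lett. \textbf{43} (1992), 185--190.

\bibitem[FOP]{FOP} T. French, N. Ormes and R. Pavlov, \emph{Subshifts with slowly growing numbers of follower sets}, in: Ergodic theory, dynamical systems, and the continuing influence of John C. Oxtoby, Contemp. Math. \textbf{678}, Amer. Math. Soc., Providence, RI, 2016.

\bibitem[LM]{LM} D. Lind and B. Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, Cambridge, 1995.

\bibitem[MH]{MH} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

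\bibitem[OP]{OP} N. Ormes and R. Pavlov, \emph{Extender sets and multidimensional subshifts}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 908--923.

\bibitem[S]{S} Y. Shitov, \emph{An improved bound for the lengths of matrix algebras}, Algebra Number Theory \textbf{13} (2019), 1501--1507.

\bibitem[Th]{Th} K. Thomsen, \emph{The extended future cover and desynchronization of sofic subshifts}, arXiv:2603.09593.

\end{thebibliography}

\end{document}
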